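\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\id}{{\rm id}}
\newcommand{\ii}{{\rm i}}

\begin{document}

\title{Commuting the spins of $T^p$ in $\RR^{p+2}$ and realizing DE attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding, Liu, Wang and Yao proved that every expanding map of the torus $T^p$
gives rise to an attractor of a compactly-supported self-diffeomorphism of
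$\RR^{p+2}$. We give a short proof of this theorem, and of their extension
theorem for automorphisms of the standard unknotted $T^p\subset\RR^{p+2}$.
The key observation is that a tube around this torus is parametrized by a
product of $p$ spinning maps which commute up to isotopy. The only other
geometric ingredients are $\pi_1\SO(n)\cong\ZZ_2$ for $n\geq3$ and the
triviality of the $(d,1)$-torus knot.
\end{abstract}

2020 AMS subject class 37D45 57R40 57R52

\section{Introduction}

Among the basic sets described by Smale in \cite{Sm} are the attractors
derived from expanding maps, or DE attractors. They are defined by
self-embeddings of disk bundles, so one has to ask whether they occur for
self-diffeomorphisms of a given manifold. In this paper we are concerned with
those derived from the torus $T^p=S^1\times\cdots\times S^1$. All maps are
smooth, and $S^1\subset D^2\subset\CC$ are the unit circle and the closed unit
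disk.

\begin{definition}\label{defDE}
(1) A map $\phi:T^p\to T^p$ is \emph{expanding} if there are $c>0$ and
$\lambda>1$ with $\|{\rm d}\phi^n(v)\|\geq c\lambda^n\|v\|$ for all tangent
vectors $v$ and all $n>0$.

(2) A self-embedding $e$ of $E=T^p\times D^2$ is a \emph{hyperbolic bundle
embedding} lifting $\phi$ if it covers $\phi$ and maps each fiber onto a round
disk of a fixed radius $r<1$ in the interior of a fiber. The set
$\Lambda=\bigcap_{n\geq0}e^n(E)$ is then a \emph{$(p,2)$-type attractor}
derived from $\phi$.

(3) A self-diffeomorphism $f$ of $\RR^{p+2}$ \emph{realizes} $\Lambda$ if
$\Lambda=\bigcap_{n\geq0}f^n(E)$ for some embedding $E\subset\RR^{p+2}$.
\end{definition}

These attractors do not embed in $\RR^{p+1}$ (\cite{JWZ}). In $\RR^{p+2}$,
Ding, Wang and Yao realized them for diagonal matrices (\cite{DWY}), and the
general case is the main theorem of Ding, Liu, Wang and Yao (\cite{DLWY1}):

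\begin{theorem}\label{main-realize}
Let $p\geq1$ and let $\phi:T^p\to T^p$ be expanding. Then some $(p,2)$-type
attractor derived from $\phi$ is realized by a compactly-supported
self-diffeomorphism of $\RR^{p+2}$.
\end{theorem}

\begin{remark}\label{rmklinear}
An expanding map of $T^p$ is topologically conjugate to a linear one
(\cite{Sh}), and in \cite{DLWY1} the two are identified. With that convention,
our proof of Theorem \ref{main-realize} is complete at the end of Section
\ref{Sec-realization}. Section \ref{Sec-nonlinear} is a supplement, which
shows that the convention can be dropped.
\end{remark}

Along the way we recover the other principal result of \cite{DLWY1}. It
concerns the standard unknotted embedding
$\imath_p:T^p\hookrightarrow\RR^{p+2}$ (Example \ref{model}), and the group
$E_{\imath_p}\leq\SL(p,\ZZ)$ of those automorphisms of $T^p$ which extend, via
$\imath_p$, to compactly-supported self-diffeomorphisms of $\RR^{p+2}$.

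\begin{theorem}\label{main-extend}
The group $E_{\imath_p}$ contains the stabilizer of the class
$(1,\cdots,1)\in H^1(T^p;\ZZ_2)$. In particular, its index in $\SL(p,\ZZ)$ is
at most $2^p-1$.
\end{theorem}

The case $p=2$ goes back to Montesinos (\cite{Mo}), and the bound is sharp by
\cite{DLWY2}.

To see the idea, recall that the standard torus is made by spinning a point $p$
times, each time in the same normal direction. In codimension $2$ there is a
second normal direction, and a rotation takes one to the other. Spins in
perpendicular directions involve different coordinates, so they commute. Hence
all the spins commute up to isotopy. This is the argument of Eckmann and Hilton
(\cite{EH}), familiar from the commutativity of $\pi_2$. We may therefore treat
any circle factor as the one spun last, and then rotating that circle is simply
a rotation of the ambient space.

The outline of our proof is that of \cite{DLWY1}: lift $\phi$ using the Smith
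normal form and $(d,1)$-cables, as already in \cite{DWY}, and show that the
iterates of the lift produce only finitely many isotopy classes of embeddings.
The row reduction below is also adapted from \cite{DLWY1}. What is new is the
treatment of the two geometric steps. For Theorem \ref{main-extend}, the
commutation of spins replaces the auxiliary embeddings of $B^4\times T^{p-2}$
and the three separate extension constructions of \cite{DLWY1}. For cabling,
that paper unknots a $T^{p-1}$-family of rotating torus knots, then identifies
the resulting parametrization of the torus, and controls the framing by
Alexander duality. We instead pick in each isotopy class a representative on
which cabling is a product with a single cable in $\RR^3$. Since we isotope
parametrized tubes throughout, nothing has to be identified afterwards. No
result of \cite{DWY}, \cite{DLWY1} or \cite{DLWY2} is used.

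In Section \ref{Sec-extension}, we commute the spins and prove Theorem
\ref{main-extend}. In Section \ref{Sec-realization}, we study cabling and prove
Theorem \ref{main-realize}. In Section \ref{Sec-nonlinear}, we treat nonlinear
maps without conjugating them.

\section{Spinning $T^p$ into $\RR^{p+2}$ and extending automorphisms}
\label{Sec-extension}

In this section, we prove Theorem \ref{main-extend}, in a form which includes
the tube around the torus.

We write compositions by juxtaposition, and $\alpha\simeq\beta$ if two
embeddings are joined by a smooth family of embeddings. This relation is
preserved by composing with an embedding on either side. If the source is a
compact manifold, possibly with boundary, and the target is $\RR^n$, then
$\alpha\simeq\beta$ implies $f\alpha=\beta$ for some compactly-supported
self-diffeomorphism $f$. This is the isotopy extension theorem
(\cite[Chapter 8, Theorem 1.3]{Hi}).

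A matrix $U\in\SL(p,\ZZ)$ acts on $T^p$ by $(Uu)_j=\prod_k u_k^{U_{jk}}$, and
on $T^p\times\CC$ by $U\times\id$, which we also call $U$. For $j\neq k$, let
$R_{jk}$ be the elementary matrix which replaces $u_j$ by $u_ju_k$.

\begin{example}[The standard tube]\label{model}
Fix $h:\RR\to(0,\infty)$ with $h'>0$ and $h(x)=\frac12+\frac x4$ for
$|x|\leq1$. Consider products $X_1\times\cdots\times X_p\times\CC$, where each
$X_k$ is either $S^1$ with coordinate $u_k$ or $\RR$ with coordinate $t_k$, and
$\CC$ has coordinate $z=x+\ii y$. If $X_k=S^1$, the \emph{spin} $\sigma_k$
embeds this product into the one with $X_k=\RR$, by
$$(u_k,x)\mapsto(t_k,x'),\qquad x'+\ii t_k=h(x)\,u_k,$$
keeping all other coordinates. The \emph{standard tube} is
$$\jmath=\sigma_p\cdots\sigma_1:T^p\times\CC\hookrightarrow
\RR^p\times\CC=\RR^{p+2}.$$
We denote its core $\jmath|_{T^p\times\{0\}}$ by $\imath_p$. This is the
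standard model of \cite{DLWY1} up to a linear change of coordinates, which does
not affect $E_{\imath_p}$; the coordinates there are
$(y,x,4^{1-p}t_1,4^{2-p}t_2,\cdots,t_p)$.
\end{example}

A spin turns rotations of its circle into rotations of a plane. Namely, let $w$
be a monomial in the circle coordinates other than $u_k$. If $\mu$ multiplies
$u_k$ by $w$, and $\rho$ multiplies $x+\ii t_k$ by $w$, then by definition
\begin{equation}\label{rotate}
\sigma_k\,\mu=\rho\,\sigma_k.
\end{equation}

\begin{lemma}\label{commute}
For $j\neq k$, $\sigma_j\sigma_k\simeq\sigma_k\sigma_j$. Hence the factors of a
product of spins may be reordered at will, up to isotopy.
\end{lemma}

\begin{proof}
Let $r_\theta$ rotate the factor $\CC$ through the angle $\theta$. The family
$r_\theta\sigma_kr_{-\theta}$ is an isotopy from $\sigma_k$ to
$\sigma_k'=r_{\pi/2}\,\sigma_k\,r_{-\pi/2}$. Now $\sigma'_k$ involves only
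$(u_k,y)$, while $\sigma_j$ involves only $(u_j,x)$. Thus
$\sigma_j\sigma_k\simeq\sigma_j\sigma'_k=\sigma'_k\sigma_j\simeq
\sigma_k\sigma_j$.
\end{proof}

The matrices $U\in\SL(p,\ZZ)$ with $\jmath U\simeq\jmath$ form a subgroup,
which we call $G$.

\begin{lemma}\label{generators}
For $p\geq2$, the group $G$ contains:

(1) the signed permutation matrices of determinant $1$;

(2) for each $k$, the products $C=\prod_{j\neq k}R_{jk}^{a_j}$ with
$\sum_{j\neq k}a_j$ even.
\end{lemma}

\begin{proof}
(1) Permuting the $u_k$ permutes the spins and the $t_k$, and conjugating $u_k$
changes the sign of $t_k$. So for such a matrix $P$ we have
$\jmath P=L\jmath^*$, where $\jmath^*$ is the product of the spins in some
order, and $L\in\SO(p+2)$ is the linear map $P\times\id$ of $\RR^p\times\CC$.
As $\SO(p+2)$ is connected, Lemma \ref{commute} gives $\jmath P\simeq\jmath$.

(2) Let $\jmath':T^p\times\CC\hookrightarrow S^1\times\RR^{p+1}$ be the product
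of all spins but $\sigma_k$, so that $\jmath\simeq\sigma_k\jmath'$. For
$j\neq k$, let $\rho_j$ be the self-diffeomorphism of $S^1\times\RR^{p+1}$
which multiplies $x+\ii t_j$ by $u_k$, a twist as in \cite{Gl}. Write
$\jmath'\simeq\sigma_j\jmath''$, where $\jmath''$ is the product of the
remaining spins. Since $\jmath''$ involves neither $u_j$ nor $u_k$, it commutes
with $R_{jk}$, so by (\ref{rotate}),
$$\jmath'R_{jk}\simeq\sigma_jR_{jk}\,\jmath''=\rho_j\sigma_j\jmath''
\simeq\rho_j\jmath'.$$
It follows that $\jmath'C\simeq(\prod\rho_j^{a_j})\,\jmath'$. The last product
has the form $(u_k,v)\mapsto(u_k,\gamma(u_k)v)$, where the loop $\gamma$
represents $\sum a_j$ in $\pi_1\SO(p+1)\cong\ZZ_2$. A smooth null-homotopy of
$\gamma$ isotopes it to the identity. Hence $\jmath'C\simeq\jmath'$, and
$\jmath C\simeq\jmath$.
\end{proof}

For $U\in\SL(p,\ZZ)$, denote by $\epsilon(U)=(1,\cdots,1)\,U\in\ZZ_2^p$ the
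row of its column sums modulo $2$. It is never zero.

\begin{prop}\label{types}
If $\epsilon(U)=\epsilon(U')$, then $\jmath U\simeq\jmath U'$.
\end{prop}

\begin{proof}
The matrix $M=U'U^{-1}$ has odd column sums, and we must show that $M\in G$.
Multiplying on the left by the matrices of Lemma \ref{generators} keeps the
column sums odd, and it suffices to reduce $M$ to the identity matrix $I$ by
these row operations.

Suppose that the first $k-1$ columns of $M$ are those of $I$. Then
$M_{kk},\cdots,M_{pk}$ have greatest common divisor $1$, and $M_{pp}=1$ if
$k=p$. Whenever two of these entries satisfy $|a|>|b|>0$, decrease $|a|$ by
adding $\pm2$ times the row of $b$ to the row of $a$. When this stops, the
nonzero ones are all $\pm1$, and a signed permutation of the rows $k,\cdots,p$,
of determinant $1$, makes $M_{kk}=1$. The other entries of the $k$-th column
now have an even sum, so one operation of type (2) clears them all. The first
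$k-1$ columns have not changed, and we conclude by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-extend}]
If $U$ fixes $(1,\cdots,1)$, then $\imath_pU\simeq\imath_p$ by Proposition
\ref{types}, so $U\in E_{\imath_p}$ by isotopy extension. The orbit of
$(1,\cdots,1)$ has at most $2^p-1$ elements.
\end{proof}

\section{Cabling the tube and realizing DE attractors}\label{Sec-realization}

In this section, we prove Theorem \ref{main-realize} for linear expanding maps,
of either sign of degree. Embeddings of $T^p\times\CC$ are from now on
restricted to $E=T^p\times D^2$.

\begin{example}[The cable]\label{cable}
For integers $d\neq0$ and $m$, define
$b_d:S^1\times D^2\to S^1\times{\rm Int}(D^2)$ by
$$b_d(u,z)=(u^d,\beta(u,z)),\qquad
\beta(u,z)=\frac u2+\frac{u^m z^*}{4|d|},$$
where $z^*=z$ if $d>0$, and $z^*=\bar z$ if $d<0$. If $u\neq u'$ and
$u^d=u'^d$, the disks $\beta(u,D^2)$ and $\beta(u',D^2)$ are disjoint, as their
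centers are at least $\sin(\pi/|d|)\geq2/|d|$ apart. So $b_d$ is an
orientation-preserving embedding.
\end{example}

\begin{lemma}\label{unknot}
Let $\sigma:S^1\times\CC\hookrightarrow\RR^3$ be the spin for $p=1$. For each
$d\neq0$, one can choose $m$ so that $\sigma b_d\simeq\sigma$ on
$S^1\times D^2$.
\end{lemma}

\begin{proof}
The core of $\sigma$ is a round circle. The core of $\sigma b_d$ is a
$(d,1)$-torus knot, which is trivial, as its height $y={\rm Im}(u)/2$ has only
two critical points. So the parametrized cores are isotopic. By the uniqueness
of tubular neighborhoods (\cite[Chapter 4]{Hi}), two equally oriented
embeddings of $S^1\times D^2$ with isotopic cores are isotopic if they give the
same linking number to $S^1\times\{0\}$ and $S^1\times\{1\}$. For $\sigma b_d$,
this number is $\pm m$ plus a constant, so it can be given any value.
\end{proof}

Fix such an $m$ for each $d$. We let $b_d$ act on $E$ through the coordinates
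$(u_1,z)$, keeping the others. It then covers $\Delta_d={\rm diag}(d,1,\cdots,1)$,
and Lemma \ref{unknot}, multiplied by the identity of $T^{p-1}$, says that
$\sigma_1b_d\simeq\sigma_1$.

\begin{lemma}\label{stable}
For any $U\in\SL(p,\ZZ)$ and $d\neq0$, there is $U'\in\SL(p,\ZZ)$ with
$\jmath Ub_d\simeq\jmath U'$.
\end{lemma}

\begin{proof}
Write $\epsilon(U)=(\epsilon_1,\cdots,\epsilon_p)$ with $\epsilon_k\in\{0,1\}$,
and let $S\in\SL(p,\ZZ)$ multiply $u_1$ by $\prod_{k\geq2}u_k^{1-\epsilon_k}$.
Then $\epsilon(S)=(1,\epsilon_2,\cdots,\epsilon_p)$. By (\ref{rotate}),
$\jmath S=\sigma_p\cdots\sigma_2\,\rho\,\sigma_1$ for a diffeomorphism $\rho$.
Since $\sigma_1b_d\simeq\sigma_1$, we get
$$\jmath Sb_d\simeq\jmath S.$$
If $\epsilon_1=1$, put $V=I$. Otherwise pick $k\geq2$ with $\epsilon_k=1$, and
put $V=R_{k1}$. In both cases $\epsilon(SV)=\epsilon(U)$. Also $Vb_d=b_dV^d$,
because $R_{k1}$ multiplies $u_k$ by $u_1$, and $b_d$ replaces $u_1$ by $u_1^d$
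and does not involve $u_k$. By Proposition \ref{types},
\[\jmath Ub_d\simeq\jmath SVb_d=\jmath Sb_dV^d\simeq\jmath SV^d.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-realize}]
Let $A$ be the integral matrix of $\phi$, so $\det A\neq0$. Take its Smith
normal form, absorb the signs into the diagonal factor, and split that factor
into conjugates of matrices $\Delta_d$. This gives
$A=U_0\Delta_{d_1}U_1\cdots\Delta_{d_p}U_p$ with $U_k\in\SL(p,\ZZ)$ and
$d_k\neq0$. Then
\begin{equation}\label{lift}
e=U_0\,b_{d_1}U_1\cdots b_{d_p}U_p
\end{equation}
is a hyperbolic bundle embedding lifting $\phi$, with $r=\prod_k(4|d_k|)^{-1}$.

Let $\mathcal T$ be the set of isotopy classes of the embeddings
$\jmath U:E\hookrightarrow\RR^{p+2}$, for $U\in\SL(p,\ZZ)$. It has at most
$2^p-1$ elements by Proposition \ref{types}. Composing on the right with $e$
maps $\mathcal T$ to itself by Lemma \ref{stable}, and a self-map of a finite
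set has a periodic point. Thus $\hat\jmath e^n\simeq\hat\jmath$ for some
$\hat\jmath=\jmath U$ and some $1\leq n\leq2^p-1$. By isotopy extension, there
is a compactly-supported self-diffeomorphism $f$ of $\RR^{p+2}$ with
$f\hat\jmath=\hat\jmath e^n$. As the sets $e^l(E)$ are nested,
$$\bigcap_{l\geq0}f^l(\hat\jmath(E))
=\hat\jmath\Big(\bigcap_{l\geq0}e^{nl}(E)\Big)=\hat\jmath(\Lambda),$$
so $f$ realizes the attractor $\Lambda$ of $e$.
\end{proof}

\section{Realizing DE attractors of nonlinear maps}\label{Sec-nonlinear}

In this section, we show that Theorem \ref{main-realize} holds for every smooth
expanding $\phi$ without the identification of Remark \ref{rmklinear}. Let
$\mathcal D$ be the group of self-diffeomorphisms of $T^p$ homotopic to the
identity, acting on $T^p\times\CC$ by $g\times\id$. Recall that $g$ and $g'$
are \emph{pseudo-isotopic} if some self-diffeomorphism of $T^p\times[0,1]$
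restricts to $g$ and $g'$ on the two ends. We need one classical fact, which
was not used above:
\begin{quote}
\emph{$\mathcal D$ consists of finitely many pseudo-isotopy classes.}
\end{quote}
For $p\leq3$, homotopic diffeomorphisms of $T^p$ are even isotopic (\cite{Wd},
\cite{Ce} for $p=3$). For $p\geq4$, a homotopy from the identity to $g$ gives an
element of the smooth structure set of $T^p\times[0,1]$ relative to the
boundary, which determines the pseudo-isotopy class of $g$. This set is finite,
because the PL structure set is $H^2(T^p;\ZZ_2)$ (\cite{Wa}, \cite{HS}), and a
compact PL manifold has finitely many smoothings relative to its boundary, up
to concordance (\cite{KM}, \cite{HM}). Compare the finiteness result for smooth
mapping classes in \cite{DLWY2}.

\begin{lemma}\label{nonlinear}
(1) If $g,g'\in\mathcal D$ are pseudo-isotopic, then $g\simeq g'$ as embeddings
of $E$ in $T^p\times\CC$.

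(2) For any $g\in\mathcal D$ and $d\neq0$, there is $\tilde g\in\mathcal D$
with $gb_d\simeq b_d\tilde g$ as self-embeddings of $E$.
\end{lemma}

\begin{proof}
(1) Make the pseudo-isotopy a product near the ends, and extend it to a
self-diffeomorphism $F$ of $T^p\times\CC$ which keeps $y$, and which equals $g$
for $x\leq0$ and $g'$ for $x\geq1$. If $\tau_s$ translates $x$ by $s$, then
$\tau_{-s}F\tau_s|_E$, for $-1\leq s\leq2$, is the required isotopy.

(2) Write $g(v)_k=v_k\exp(\ii\alpha_k(v))$ with real functions $\alpha_k$. For
$u\in T^p$, put $v=\Delta_du$, and define
$$\tilde g(u)_1=u_1\exp(\ii\alpha_1(v)/d),\qquad
\tilde g(u)_k=u_k\exp(\ii\alpha_k(v))\quad(k\geq2).$$
Then $\Delta_d\tilde g=g\Delta_d$. So $\tilde g$ is a local diffeomorphism
homotopic to the identity, and hence lies in $\mathcal D$. The maps
$$(u,z)\mapsto\big(g(v),\,\beta(u_1\exp(\ii s\alpha_1(v)/d),z)\big),
\qquad0\leq s\leq1,$$
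join $gb_d$ to $b_d\tilde g$. They are embeddings by the disjointness noted in
Example \ref{cable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-realize} for nonlinear maps]
The map $\phi$ is a covering, so its matrix $A$ on $\pi_1(T^p)$ is nonsingular,
and $\phi=Ag_0$ for some $g_0\in\mathcal D$. With $e$ as in (\ref{lift}),
$eg_0$ is a hyperbolic bundle embedding lifting $\phi$. Enlarge $\mathcal T$ to
the set of isotopy classes of all $\jmath Ug$, where $U\in\SL(p,\ZZ)$ and
$g\in\mathcal D$. It is still finite by Lemma \ref{nonlinear} (1). It is
preserved by composing on the right with $\mathcal D$, with $\SL(p,\ZZ)$, which
normalizes $\mathcal D$, and with each $b_d$, since
$\jmath Ugb_d\simeq\jmath Ub_d\tilde g\simeq\jmath U'\tilde g$. So $eg_0$ has a
periodic point in $\mathcal T$, and isotopy extension finishes the proof as in
Section \ref{Sec-realization}.
\end{proof}

\end{document}
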